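\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\bW}{\mathbf W}
\newcommand{\cL}{\mathcal L}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tn}[1]{{|\!|\!|#1|\!|\!|}}

\title{Gaussian Equivalence for Deterministic Deep Networks\\ and Test Error of Trained Features}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Gaussian equivalence theorem for networks of any fixed depth with deterministic weights and smooth activations. The covariance of the neurons is that of an explicit noisy linear network, and delocalized readouts are Gaussian, with errors governed by a coherence parameter. For odd activations the covariance bound holds in operator norm, and the coherence is controlled by the entries of finitely many products of the weight matrices. This proves, for smooth activations and up to logarithms, the linearization conjecture of Schr\"oder, Dmitriev, Cui and Loureiro. We then show that odd networks retain Gaussian equivalence under any equivariant training algorithm that amplifies perturbations of its initialization by less than $\sqrt n$, where $n$ is the width. This threshold is sharp up to logarithms. As applications, we obtain the test error of ridge regression on trained deep features, and the dynamics of projected population gradient descent with proportionally many outputs up to time $c\log n$.
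\end{abstract}

\section{Introduction}

Much of the exact theory of learning in high dimensions rests on one substitution. The nonlinear features of a network are replaced by a linear function of the input plus independent Gaussian noise. Training and test errors then become rational functions of Gaussian matrices, and a Dyson equation computes them. Latourelle-Vigeant and Paquette \cite{LP} developed such equations for correlated linearizations. Their framework takes a Gaussian equivalence principle as its premise, and they verify it for one layer of random features. The reach of the method therefore depends on knowing which networks satisfy the principle.

The networks that one would most like to understand are deep, and their weights have been trained. Existing proofs for deep networks use the fresh randomness of each layer, which training destroys. For fixed weights, Goldt et al.\ \cite{Goldt} found a sufficient condition when there is one nonlinear layer, and conjectured that the equivalence extends to deep pre-trained generators. Schr\"oder et al.\ \cite{SDCL} conjectured a linear recursion for the feature covariance of deep networks with dependent layers, and proved it for two layers.

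Two difficulties appear after the first layer. The input of a layer is no longer Gaussian, and its coordinates depend on one another in a way dictated by the weights. Moreover, correlations between neurons are typically of size $n^{-1/2}$, so a central limit theorem for pairs of neurons is too coarse to determine the covariance matrix.

\subsection{Main Contributions}

Our main result, Theorem~\ref{thm:main}, is a non-asymptotic Gaussian equivalence theorem for deterministic weights at any fixed depth. It allows skip connections, shared weights, biases and unequal widths. For odd activations, Theorem~\ref{thm:weights} reduces its hypothesis to a condition that can be checked by multiplying the weight matrices.

For odd activations we then apply this criterion to training. Theorem~\ref{thm:stable} shows that symmetry and stability of an algorithm imply Gaussian equivalence of its output, whatever data the algorithm uses. It also shows that the resulting network cannot improve on linear regression. Finally, Theorems~\ref{thm:ridge} and~\ref{thm:dynamics} compute test errors. In the second of these, every weight matrix may move by a perturbation of full rank and of the same size as the matrix itself.

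\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_{\max}$ for the largest absolute entry. The $L^p$ norm of a random variable is $\|\cdot\|_p$, and $\circ$ is the entrywise product. Scalar functions act entrywise. Given parameters $K\ge2$ and $n\ge 8$, we put
\[
\Lambda=(K\log n)^C .
\]
Unless stated otherwise, $C$ depends only on the number of layers, and it may change from line to line. For a standard Gaussian vector $\xi$ and $\theta\in[0,1]$, we set $\xi^\theta=\theta\xi+\sqrt{1-\theta^2}\,\xi'$, with $\xi'$ an independent copy of $\xi$.

\subsection{Organization}

Section~\ref{sec:results} states the results and Section~\ref{sec:related} compares them with earlier work. Section~\ref{sec:proof} treats deterministic weights, and Section~\ref{sec:training} treats trained weights. Section~\ref{sec:conclusion} lists what remains open. Appendix~\ref{sec:prelim} collects the Gaussian tools that we use.

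\section{Main Results}\label{sec:results}

\subsection{Networks and Their Gaussian Surrogates}

Let $x_0=\xi\sim\mathcal N(0,I_{n_0})$. The hidden layers $l=1,\dots,L$ have depths $0=d(0)<d(1)\le\dots\le d(L)$ and are defined by
\begin{equation}\label{eq:net}
h_l=b_l+\sum_{k:\,d(k)<d(l)}W_{lk}x_k,\qquad x_l=\sigma_l(h_l)\in\R^{n_l}.
\end{equation}
We write $x=(x_0,\dots,x_L)$. The main case is $d(l)=l$. Layers of equal depth are called \emph{parallel} and are required to have equal widths; each layer is parallel to itself. This lets one network contain a student and a teacher with correlated neurons. An input covariance can be absorbed into the matrices $W_{l0}$, and the first layers can represent a generative model of the data. The network is \emph{odd} if every $\sigma_l$ is odd and every $b_l$ is zero.

The \emph{surrogate} $\bar x$ is built depth by depth. Put $\bar x_0=\xi$, $\bar h_l=b_l+\sum_kW_{lk}\bar x_k$, and
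\begin{equation}\label{eq:surrogate}
\bar x_{l,i}=\E\sigma_l(\bar h_{l,i})+a_{l,i}(\bar h_{l,i}-\E\bar h_{l,i})+\eta_{l,i},\qquad a_{l,i}=\E\sigma_l'(\bar h_{l,i}).
\end{equation}
The noise $\eta$ is centered, Gaussian and independent of $\xi$. It is independent across depths and across indices $i$, and for parallel layers
\begin{equation}\label{eq:noise}
\Cov(\eta_{l,i},\eta_{k,i})=\Cov\big(\sigma_l(\bar h_{l,i})-a_{l,i}\bar h_{l,i},\ \sigma_k(\bar h_{k,i})-a_{k,i}\bar h_{k,i}\big).
\end{equation}

An odd network also has a \emph{homogeneous surrogate} $\tilde x$. It is built in the same way, except that the covariances of the preactivations are averaged over $i$ before the gains and the noise are computed. For the network $x_l=\sigma_l(W_lx_{l-1})$, its covariances obey $\tilde\Sigma_0=I$ and
\begin{equation}\label{eq:recursion}
\begin{gathered}
\tilde\Sigma_l=a_l^2\,W_l\tilde\Sigma_{l-1}W_l^\top+\beta_lI,\qquad q_l=n_l^{-1}\tr W_l\tilde\Sigma_{l-1}W_l^\top,\\
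a_l=\E\sigma_l'(\sqrt{q_l}\,G),\qquad \beta_l=\E\sigma_l(\sqrt{q_l}\,G)^2-a_l^2q_l,\qquad G\sim\mathcal N(0,1).
\end{gathered}
\end{equation}

\subsection{Assumptions and Coherence}

The following conditions are in force throughout.
\begin{enumerate}
\item[(C1)] \emph{Boundedness.} We have $n_l\le n$ and $\|W_{lk}\|\le K$ for all $l,k$.
\item[(C2)] \emph{Smoothness.} Each $\sigma_l$ is $C^3$, and its derivatives of orders $1,2,3$ are bounded by $K$.
\end{enumerate}
A \emph{path} is a sequence $\pi=(l_0,\dots,l_j)$ of layers of strictly increasing depth, with $j\ge1$. With $D_l(\xi)=\diag\sigma_l'(h_l(\xi))$, set
\[
W_\pi=W_{l_jl_{j-1}}\cdots W_{l_1l_0},\qquad
P_\pi(\xi)=W_{l_jl_{j-1}}D_{l_{j-1}}(\xi)\cdots D_{l_1}(\xi)W_{l_1l_0}.
\]
The Jacobian of $h_l$ with respect to $\xi$ is $J_l=\sum_{\pi:0\to l}P_\pi$.

The \emph{coherence} $\mu$ is the smallest number that bounds the absolute values of
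\begin{itemize}
\item all entries of $\E P_\pi(\xi)$, for $\pi$ starting at a hidden layer;
\item all entries of $\E[P_\pi(\xi)P_{\pi'}(\xi^\theta)^\top]$, for $\pi,\pi'$ starting at the input and $\theta\in[0,1]$, except for the diagonal entries when $\pi$ and $\pi'$ end in parallel layers.
\end{itemize}
The \emph{weight coherence} $\mu_W$ is the smallest number that bounds
\begin{itemize}
\item $\|W_\pi\|_{\max}$, for $\pi$ starting at a hidden layer;
\item $\|W_\pi W_{\pi'}^\top-cI\|_{\max}$, for $\pi,\pi'$ starting at the same depth. Here $c$ is the average diagonal entry if $\pi$ and $\pi'$ end in parallel layers, and $cI$ is omitted otherwise.
\end{itemize}
For independent Gaussian weights of variance $1/n$, both are at most $\Lambda n^{-1/2}$ with high probability.

Finally, let $v=(v_0,\dots,v_L)$ be a readout. The gradient of $v\cdot x$ with respect to the hidden layer $x_k$, and the largest mean influence of a hidden neuron, are
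\[
p_k=v_k+\sum_l\sum_{\pi:k\to l}P_\pi^\top D_lv_l,\qquad \nu(v)=\max_{k\ge1}\|\E p_k\|_{\max}.
\]

\subsection{Gaussian Equivalence for Deterministic Weights}

\begin{theorem}[Deep Gaussian equivalence]\label{thm:main}
For every network \eqref{eq:net} satisfying (C1) and (C2), the following hold.
\begin{enumerate}
\item[(i)] $\|\E x-\E\bar x\|+\|\Cov x-\Cov\bar x\|_F\le\Lambda\mu\sqrt n$.
\item[(ii)] If the network is odd, then $\|\Cov x-\Cov\bar x\|\le\Lambda\mu$.
\item[(iii)] Let $F_j=v^j\cdot(x-\E x)$ with $\|v^j\|\le K$ for $j\le m$, and let $G$ be centered Gaussian with the covariance of $F$. For every $\psi\in C^2(\R^m)$ with $\|\nabla^2\psi\|\le1$,
\[
|\E\psi(F)-\E\psi(G)|\le m^2\Lambda\big(\mu+\max_j\nu(v^j)\big).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[A criterion on the weights]\label{thm:weights}
For an odd network,
\[
\mu\le\Lambda\mu_W\qquad\text{and}\qquad\|\Cov x-\Cov\tilde x\|\le\Lambda\mu_W .
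\]
If $\|v\|\le K$, then $\nu(v)\le\Lambda(\mu_W+\nu_W(v))$. Here $\nu_W(v)$ is the largest absolute entry of the vectors $v_l$ and $W_\pi^\top v_l$, for $l\ge1$ and $\pi$ a path from a hidden layer to $l$.
\end{theorem}

The proof expresses covariances through two correlated copies of the Jacobian. It then replaces each random diagonal matrix $D_l$ by its mean. The error of one replacement is an entrywise product of two Jacobian factors, which gives (i). Such a product need not be small in operator norm. For odd networks, however, it is applied to a vector that is odd in $\xi$, and an iterated Poincar\'e inequality shows that the result is small. This is Lemma~\ref{lem:hadamard}, and it gives (ii).

\subsubsection{Why Products of Weights Appear}

Small entries in each weight matrix are not enough. Let $W_1=I$, and let $W_2=W_3^\top$ be a normalized Hadamard matrix. Writing $x_2=a_2h_2+z_2$, we get $h_3=a_2x_1+W_2^\top z_2$. The third layer thus sees the non-Gaussian coordinates of $x_1$ directly. The weight coherence detects this, since $W_3W_2=I$. For the same reason, $\nu_W$ involves $W_\pi^\top v_l$ and not only $v_l$.

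\subsubsection{Rainbow Networks}

A \emph{Gaussian rainbow pair} \cite{Guth,SDCL} consists of a student and a teacher $x_l=\sigma_l(W_lx_{l-1})$ with the same input and the same widths at common depths. Conditionally on all weights of smaller depth, the pairs formed by the $i$th student row and the $i$th teacher row at a given depth are i.i.d.\ centered Gaussian vectors. Their covariance has norm at most $K/n$ and may depend on the earlier weights. The recursion of \cite[Section 4]{SDCL} is our homogeneous surrogate, with the averages over $i$ replaced by conditional expectations over the rows. It is conjectured there that, for centered features, this recursion gives the feature covariances and cross-covariance with error $O(1)$ in Frobenius norm.

\begin{corollary}\label{cor:rainbow}
Fix $K$ and $L$, and consider a Gaussian rainbow pair that satisfies (C2) and has centered features. With probability $1-o(1)$, the recursion approximates the covariances and the cross-covariance to within $(\log n)^C$ in Frobenius norm. For odd activations, the error is at most $(\log n)^Cn^{-1/2}$ in operator norm.
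\end{corollary}

\subsubsection{Pre-trained Generators}

The next statement is the empirical risk minimization case of \cite[Conjecture 1]{Goldt}, for odd smooth networks. Small coherence takes the place of the weak correlation hypothesis left unspecified there. Let $\Theta\in\R^{m\times n_0}$ have i.i.d.\ $\mathcal N(0,1/n_0)$ entries, let $\xi_1,\dots,\xi_T$ be independent inputs, and put
\[
\hat w=\operatorname*{argmin}_w\ \frac1T\sum_{t\le T}f\big(\Theta\xi_t,\,w\cdot x_L(\xi_t)\big)+\frac\delta2\|w\|^2 .
\]
The loss $f$ is convex in its last argument, and its derivative in that argument is jointly Lipschitz.

\begin{corollary}\label{cor:erm}
Fix $K,L,m,f$ and $\delta,c>0$. Let the network be deterministic and odd, with $\mu\le n^{-c}$ and $n_0,T\asymp n$. Then, with expectations taken over a fresh input and the surrogate noise,
\[
\sup_{\|\nabla^2\psi\|\le1}\big|\E\psi(\Theta\xi,\hat w\cdot x_L)-\E\psi(\Theta\xi,\hat w\cdot\bar x_L)\big|\to0\quad\text{in probability}.
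\]
\end{corollary}

\subsection{Gaussian Equivalence after Training}

In this subsection and the next, networks are odd and $d(l)=l$. An \emph{algorithm} is a measurable map $\omega\mapsto(W_{lk}(\omega))$. Its seed $\omega$ is a standard Gaussian vector, independent of the test point. The map may depend in any way on a dataset or on the target. We consider two properties.
\begin{enumerate}
\item[(C3)] \emph{Equivariance.} The law of the weights is invariant under $W_{lk}\mapsto O_lW_{lk}O_k^\top$, where $O_1,\dots,O_L$ are signed permutation matrices and $O_0=I$.
\item[(C4)] \emph{Stability.} There is a set $\Omega_0$ of probability at least $1-n^{-10}$ on which (C1) holds and $\|W_{lk}(\omega)-W_{lk}(\omega')\|\le\lambda\|\omega-\omega'\|$. We take $\lambda\ge n^{-1/2}$.
\end{enumerate}
Gaussian initialization has $\lambda=n^{-1/2}$. Thus $\lambda\sqrt n$ measures how much training amplifies a perturbation of the initial weights.

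\begin{theorem}[Stable training]\label{thm:stable}
Assume (C2)--(C4).
\begin{enumerate}
\item[(i)] With probability at least $1-2n^{-10}$, we have $\mu_W\le\Lambda\lambda$ and $\|\Cov x-\Cov\tilde x\|\le\Lambda\lambda$.
\item[(ii)] Let $y$ be any scalar target with $\E y^2\le1$ such that $(\xi,y)$ is independent of $\omega$. Then
\[
\E_\omega\Big[\mathbf 1_{\Omega_0}\Big(\inf_w\E(y-w\cdot\xi)^2-\inf_{\|v\|\le K}\E(y-v\cdot x)^2\Big)\Big]\le\Lambda\sqrt\lambda .
\]
\end{enumerate}
\end{theorem}

In (ii) the readout uses all layers and is chosen with full knowledge of the distribution. Even so, it gains nothing over linear regression when $\lambda$ is polynomially small. This range cannot be substantially enlarged.

\begin{proposition}[Sharpness]\label{prop:sharp}
For $L=1$, $\sigma_1=\tanh$ and $y=\tanh(\xi_1)$, there is an algorithm satisfying (C3) and (C4) with $K=2$ and $\lambda=\sqrt{2\log n}$, for which the left side in Theorem~\ref{thm:stable}(ii) stays bounded away from zero.
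\end{proposition}

Gradient descent lies well inside the stable range. Add a readout matrix $V\in\R^{n_{L+1}\times n_L}$ with $n_{L+1}\le n$, and write $\bW=((W_{lk}),V)$. Let $\Pi$ be the Frobenius projection onto the set $\mathcal B_K$ on which every block has operator norm at most $K$.

\begin{proposition}[Gradient descent is stable]\label{prop:gd}
Initialize $\bW$ with independent $\mathcal N(0,1/n)$ entries. Run $t$ gradient steps of size at most $K$ on the losses $\frac1{2T}\|VX_L-Y\|_F^2$, where $X_L$ is the feature matrix of a batch $X_0$. The batches $(X_0,Y)$ are deterministic and may be reused. They have $T\in[n/K,n]$ columns and satisfy $\|X_0\|,\|Y\|\le K\sqrt n$. For large $n$, (C3) and (C4) hold with $\lambda=\Lambda n^{-1/2}$ and with $\Lambda$ in place of $K$, where $C$ now also depends on $t$. If $\Pi$ is applied initially and after each step, then $K$ is unchanged.
\end{proposition}

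\subsection{Test Error of Trained Networks}

We now fix $K$ and $L$ and assume $n/K\le n_l\le n$ for all layers. First we refit the last layer by ridge regression. Let $y$ be a centered $K$-Lipschitz function of $\xi$ and of an independent standard Gaussian noise vector. Given $T\asymp n$ fresh samples and a fixed $\delta>0$, let $\hat w$ minimize $T^{-1}\sum_t(y_t-w\cdot x_L(\xi_t))^2+\delta\|w\|^2$.

\begin{theorem}\label{thm:ridge}
Assume (C2)--(C4) with $\lambda\le n^{-c}$ for some $c>0$. Put $\Sigma=\Cov\tilde x_L$ and $\rho=\E[\tilde x_L\xi^\top]\,\E[y\xi]$. Let $\kappa>0$ solve the Dyson equation
\[
1=\delta/\kappa+T^{-1}\tr\Sigma(\Sigma+\kappa)^{-1}.
\]
Then
\begin{equation}\label{eq:ridge}
\E(y-\hat w\cdot x_L)^2-\frac{\E y^2-\rho^\top(\Sigma+2\kappa)(\Sigma+\kappa)^{-2}\rho}{1-T^{-1}\tr\Sigma^2(\Sigma+\kappa)^{-2}}\to0\quad\text{in probability}.
\end{equation}
\end{theorem}

The formula involves the trained weights. For population gradient descent we can determine these as well. Let $y(\xi)\in\R^{n_{L+1}}$ be any $K$-Lipschitz target, with $n/K\le n_{L+1}\le n$, and define
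\[
\cL(\bW)=\tfrac12\E\|y-Vx_L\|^2,\qquad \tilde\cL(\bW)=\tfrac12\E\|y-V\tilde x_L\|^2 .
\]
The second loss is explicit, as in \eqref{eq:recursion}. Up to an additive constant, it depends on the target only through $\E[y\xi^\top]$. Let $\bW_0=\tilde\bW_0$ be the image under $\Pi$ of a Gaussian initialization of variance $1/n$. For deterministic step sizes $\gamma_t\ge0$, set
\[
\bW_{t+1}=\Pi\big(\bW_t-\gamma_t\nabla\cL(\bW_t)\big),\qquad
\tilde\bW_{t+1}=\Pi\big(\tilde\bW_t-\gamma_t\nabla\tilde\cL(\tilde\bW_t)\big).
\]

\begin{theorem}[Training dynamics]\label{thm:dynamics}
Suppose that each $\sigma_l$ is odd and $C^5$, with derivatives of orders $1$ to $5$ bounded by $K$. There is $c=c(K,L)>0$ such that, for large $n$ and every $t$ with $\sum_{s<t}\gamma_s\le c\log n$,
\[
n^{-1/2}\,\E\|\bW_t-\tilde\bW_t\|_F+n^{-1}\,\E\big|\cL(\bW_t)-\tilde\cL(\tilde\bW_t)\big|\le n^{-1/10}.
\]
\end{theorem}

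The loss $\tilde\cL$ is never below the loss of the best linear predictor. Hence, even with infinite data, the nonlinear network needs time at least $c\log n$ to improve on that predictor by a fixed amount per output.

\section{Related Work}\label{sec:related}

\subsection{Gaussian Equivalence}

For one random layer, see \cite{LLC,MM,HL}. The results of \cite{LLC,LP} condition on the data and use the randomness of the weights. We do the opposite, so our theorems complement theirs and do not contain them. Theorem~\ref{thm:main}(iii) is a multilayer counterpart of the deterministic one-layer theorem in \cite{Goldt}. Central limit theorems of this kind are the main hypothesis of the universality theory in \cite{MS}.

Deep networks with independent random layers are treated in \cite{FW,SCDL,BPH,Camilli}, and \cite{CKZ} conjectured the Gaussianity of their output at fixed weights. Wu et al.\ \cite{Wu} propagate cumulants through random networks, and Clark \cite{Clark} derives a linear equivalence for random recurrent networks by the cavity method. The closest result to ours is that of \cite{SDCL}, which covers two rainbow layers with smooth odd activations. To our knowledge, no deterministic criterion was known beyond one nonlinear layer.

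\subsection{Trained Features}

Ba et al.\ \cite{Ba} proved Gaussian equivalence, and the resulting linear barrier, for a two-layer network with one output after finitely many moderate gradient steps on its first layer. Our results extend this to any depth, many outputs and general algorithms. Much larger steps create diverging spikes and can break the equivalence \cite{Ba,MH}; condition (C1) excludes that regime. Gradient methods for two-layer autoencoders of proportional width are analyzed in \cite{SKHM}. Zhou, Barbier and Goldt \cite{ZBG} describe the stages of learning in two-layer networks of extensive width, using a Gaussian closure assumption.

\subsection{Methods}

Stein kernels and second-order Poincar\'e inequalities come from \cite{Chatterjee,NP}. The weight coherence resembles the semirandom condition of \cite{DLS} for approximate message passing. Our comparison of independent runs follows the pattern of lower bounds based on symmetry, such as \cite{AB}.

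\section{Proof of the Gaussian Equivalence}\label{sec:proof}

We write $X\prec\epsilon$ if $\|X\|_p\le(Kp)^C\epsilon$ for all $p\ge\log n$. For deterministic $X$ this means $|X|\le\Lambda\epsilon$. The relation is preserved by bounded sums and products, by conditional expectations, and by maxima over $n^2$ variables. We write $A=B+O(\epsilon)$ for $\|A-B\|\prec\epsilon$.

To prove parts (i) and (ii) of Theorem~\ref{thm:main} together, let $\tn A$ denote $n^{-1/2}\|A\|_F$ for part (i) and $\|A\|$ for part (ii). For a vector $u$, put $\tn u=\tn{\diag u}$. In both cases $\tn{AB}\le\|A\|\tn B$, and the diagonal of $A$ has norm at most $\tn A$.

\subsection{Words in the Jacobian}

Let $\zeta=(\zeta^1,\zeta^2,\dots)$ consist of boundedly many independent copies of $\xi$. A \emph{replica} is a vector $\xi^a=\sum_bc_{ab}\zeta^b$ with $c_{ab}\ge0$ and $\sum_bc_{ab}^2=1$. Two replicas have a correlation $\theta_{ab}\in[0,1]$, and all our bounds are uniform in these correlations. We use the following terms.
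\begin{itemize}
\item A \emph{gate} is a matrix $D_l(\xi^a)$. We also put $S_l(\xi^a)=\diag\sigma_l''(h_l(\xi^a))$.
\item The matrix $P_\pi(\xi^a)$ is an \emph{arc} if $\pi$ starts at a hidden layer, and a \emph{stem} if $\pi$ starts at the input.
\item A \emph{kernel} is a product $P_\pi(\xi^a)P_{\pi'}(\xi^b)^\top$ of a stem and a transposed stem.
\item A \emph{word} is an arc, a transposed arc or a kernel.
\item A \emph{chain} is a product, possibly empty, of boundedly many gates, weight matrices and transposed weight matrices.
\end{itemize}
All these matrices have norm at most $K^C$. If a word is cut at one of its gates, $M=M_1DM_2$, then $M_1$ and $M_2$ are words, and at least one of them is an arc or a transposed arc.

For a kernel $M$ with parallel ends, let $\Delta(M)$ be the diagonal part of $\E M$. For all other words and for stems, let $\Delta(M)=0$. Put $M^\circ=M-\Delta(M)$.

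The derivative of $D_l(\xi^a)$ in the direction $\dot\zeta$ is $\diag(S_lJ_l\dot\xi^a)$, and $\|S_lJ_l\|\le K^C$. The matrix $S_l$ has a derivative of the same form. Suppose that a vector $Y$ depends on $\zeta$ only through boundedly many such diagonal factors, and that it is affine in each. For one factor, replace it by $\diag u$ and let $A$ be the Jacobian of $Y$ in $u$. Lemma~\ref{lem:gauss}(b) gives the rule
\begin{equation}\label{eq:rule}
\|A\|_F\prec\epsilon\ \text{ for every factor}\quad\Longrightarrow\quad\|Y-\E Y\|\prec\epsilon .
\end{equation}

\begin{lemma}\label{lem:entries}
Every word satisfies $\|M-\E M\|_{\max}\prec\mu$ and $\|M^\circ\|_{\max}\prec\mu$.
\end{lemma}

\begin{proof}
The second bound follows from the first and the definition of $\mu$. For the first, we use induction on the number of gates. For $Y=M_{ij}$ and a cut $M=M_1DM_2$, we have $A_r=(M_1)_{ir}(M_2)_{rj}$. One of $M_1,M_2$ is an arc or a transposed arc with fewer gates, so its entries are $\prec\mu$. The other has bounded rows and columns. Hence $\|A\|_F\prec\mu$, and \eqref{eq:rule} applies.
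\end{proof}

\begin{lemma}\label{lem:neuron}
Let $l,k$ be parallel, let $X=(h_{l,i}(\xi^a),h_{k,i}(\xi^b))$, and let $\hat X$ be Gaussian with the same mean and covariance. If $\|\nabla^2\psi(\E X+u)\|\le K^C(1+\|u\|)$ for all $u$, then $|\E\psi(X)-\E\psi(\hat X)|\prec\mu$.
\end{lemma}

\begin{proof}
Each entry of the matrix $\Gamma(X,X)$ of Lemma~\ref{lem:gauss} is obtained from a bounded sum of diagonal entries of kernels by taking a conditional expectation and integrating over $\theta$. Lemma~\ref{lem:entries} therefore gives $\Gamma(X,X)=\Cov X+O(\mu)$. Since $\|X-\E X\|\prec1$, Lemma~\ref{lem:gauss}(c) completes the proof.
\end{proof}

\subsection{Entrywise Products}

\begin{lemma}\label{lem:hadamard}
Let the network be odd. Let $M,M'$ be words of the same shape, let $S=S_l(\xi^a)$, let $N$ be a chain, and let $v$ be a deterministic unit vector. Then
\[
\|(M^\circ\circ M'^\circ)SNv\|\prec\mu .
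\]
\end{lemma}

\begin{proof}
Call this vector $Y$, and put $H=M^\circ\circ M'^\circ$ and $w=SNv$. Gates are even in $\zeta$ and $S$ is odd, so $\E Y=0$. We check the hypothesis of \eqref{eq:rule} by induction on the total number of gates in $M$, $M'$ and $N$.

\emph{The factor $S$.} Here $A=H\diag(Nv)$, and
\[
\|A\|_F\le\|M^\circ\|_{\max}\|M'^\circ\|\,\|Nv\|\prec\mu .
\]
This also settles the case with no gates.

\emph{A gate of $N=N_1DN_2$.} Here $A=HSN_1\diag(N_2v)$. By the induction hypothesis,
\[
\|A\|_F\le\|N_2v\|\max_r\|HSN_1e_r\|\prec\mu .
\]

\emph{A gate of $M=M_1DM_2$.} Here $A=M_1\circ Z$, where $Z=M'^\circ\diag(w)M_2^\top$ satisfies $\|Z\|_F\le K^C$. Lemma~\ref{lem:entries} gives $\|M_1^\circ\circ Z\|_F\prec\mu$. It remains to bound $\Delta(M_1)\circ Z$. If $\Delta(M_1)\ne0$, then $M_1$ is a square kernel. In that case $M_2=M_2^\circ$ is a transposed arc with the same shape as $M'$, and
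\[
(Z_{ii})_i=(M_2^\circ\circ M'^\circ)SNv .
\]
This vector has norm $\prec\mu$ by the induction hypothesis.

Gates of $M'$ are handled in the same way.
\end{proof}

\subsection{Decoupling the Gates}

\begin{lemma}\label{lem:decouple}
Let $M$ be an arc, a stem or a kernel. Suppose that its rows belong to layer $l$ and its columns to a layer $k$ with $d(k)\le d(l)$. Let $D$ be a gate of layer $l$, and let $D'$ be the identity or a gate of layer $k$. Then
\[
\tn{\E[(D-\E D)M^\circ D']}\prec\mu .
\]
\end{lemma}

\begin{proof}
Write $D=D_l(\xi^a)$. Each entry of the matrix is a covariance between an entry of $D$ and an entry of $M^\circ D'$, so Lemma~\ref{lem:gauss}(a) applies. Let $\xi^*=(\xi^a)^\theta$, which is again a replica. The result is a sum over the gates of $M^\circ D'$. A gate $D_j(\xi^b)$, with the factor $B$ on its left and the chain $N$ on its right, contributes
\begin{equation}\label{eq:decouple}
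\theta_{ab}\int_0^1\E\Big[S_l(\xi^*)\Big(B\circ\big(J_l(\xi^*)J_j(\xi^b)^\top\big)\Big)S_j(\xi^b)N\Big]d\theta .
\end{equation}
If the gate is $D'$, then $B=M^\circ$. Otherwise $d(j)<d(l)$, so $B$ is a word whose ends are not parallel. In both cases $B=M_1^\circ$ for a word $M_1$.

The matrix $J_lJ_j^\top$ is a bounded sum of kernels $M'$, and
\[
\|M_1^\circ\circ M'\|_F\le\|M_1^\circ\|_{\max}\|M'\|_F\prec\mu\sqrt n .
\]
This proves the Frobenius bound.

For an odd network, apply \eqref{eq:decouple} to a deterministic unit vector, and write
\[
M_1^\circ\circ M'=M_1^\circ\circ M'^\circ+M_1^\circ\circ\Delta(M').
\]
Lemma~\ref{lem:hadamard} controls the first term. The second is a diagonal matrix with entries $\prec\mu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\mathfrak m$ be the list of the true means $\E h_{l,i}$ and the true covariances $\Cov(h_{l,i},h_{k,i})$, for $l,k$ parallel. Let $\mathfrak m'$ be any list of this form whose covariances are positive semidefinite and bounded by $K^C$. Using Gaussian variables with moments $\mathfrak m'$ in \eqref{eq:surrogate} and \eqref{eq:noise}, we obtain output means, gains and noise covariances. By (C2) and Lemma~\ref{lem:gauss}(c), these are $K^C$-Lipschitz functions of $\mathfrak m'$, neuron by neuron. They define a linear network, whose covariance we call $\Sigma(\mathfrak m')$.

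\begin{lemma}\label{lem:propagate}
Suppose that $\tn{\mathfrak m'-\mathfrak m}\prec\epsilon$ on depths at most $s$. On those depths, the output means and $\Sigma(\mathfrak m')$ differ from $\E x$ and $\Cov x$ by $\prec\epsilon+\mu$ in the norm $\tn\cdot$.
\end{lemma}

\begin{proof}
Set $\hat z_l=x_l-\E x_l-(\E D_l)(h_l-\E h_l)$. Its Jacobian is $(D_l-\E D_l)J_l$. Lemma~\ref{lem:gauss}(a) gives
\begin{align*}
\E[\hat z_l\xi^\top]&=\E[(D_l-\E D_l)J_l],\\
\E[\hat z_l\hat z_k^\top]&=\int_0^1\E\big[(D_l(\xi)-\E D_l)J_l(\xi)J_k(\xi^\theta)^\top(D_k(\xi^\theta)-\E D_k)\big]d\theta .
\end{align*}
By Lemma~\ref{lem:decouple}, the first matrix has norm $\prec\mu$.

For the second, assume $d(k)\le d(l)$ and split each kernel as $M^\circ+\Delta(M)$. The terms with $M^\circ$ have norm $\prec\mu$ by the same lemma. The terms with $\Delta(M)$ are diagonal, and they vanish unless $l$ and $k$ are parallel. So the matrix is within $\Lambda\mu$ of zero for non-parallel layers, and within $\Lambda\mu$ of its own diagonal for parallel layers.

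By Lemma~\ref{lem:neuron}, this diagonal, the gains $\E D_l$ and the means $\E x_l$ agree entrywise, up to $\Lambda\mu$, with the Gaussian values computed from $\mathfrak m$. They are therefore within $\Lambda(\epsilon+\mu)$ of the values computed from $\mathfrak m'$.

Finally, $x-\E x$ is the image of $(\xi,\hat z)$ under a matrix that is a fixed polynomial in the weights and the gains. The same polynomial maps $(\xi,\eta)$ to the centered linear network. All factors have norm at most $K^C$, so the lemma follows.
\end{proof}

Take $\mathfrak m'$ to be the moments of $\bar h$; an induction on depth gives $\|\Cov\bar x\|\le K^C$. The moments of $h$ and $\bar h$ at a given depth are the same affine functions of the means and covariances of $x$ and $\bar x$ at smaller depths. Lemma~\ref{lem:propagate} and induction on depth now prove (i) and (ii). In case (ii) all means are zero.

For (iii), consider one readout $F=v\cdot(x-\E x)$. The chain rule gives
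\[
\nabla^2F=\sum_{k\ge1}J_k^\top S_k\diag(p_k)J_k .
\]
Cut a term $P_\pi^\top D_lv_l$ of $p_k$ at any of its gates. The factor on the left is a transposed arc, so its entries are $\prec\mu$, and the vector on the right has norm at most $K^C$. By \eqref{eq:rule}, $\|p_k-\E p_k\|_{\max}\prec\mu$. Hence $\|\nabla^2F\|\prec\mu+\nu(v)$.

Also $\|\nabla F\|\le K^C$. Differentiating the definition of $\Gamma$ therefore gives
\[
\|\nabla\Gamma(F_i,F_j)\|\prec\mu+\nu(v^i)+\nu(v^j).
\]
By Lemma~\ref{lem:gauss}(b), $\Gamma(F_i,F_j)$ is within this distance of its mean $\Cov(F_i,F_j)$. Lemma~\ref{lem:gauss}(c) proves (iii). \qed

\subsection{Proof of Theorem~\ref{thm:weights}}

We prove the following claim by induction on depth. Up to $O(\mu_W)$ in operator norm,
\begin{itemize}
\item the mean of an arc $P_\pi$ is a bounded multiple of $W_\pi$;
\item the mean of a kernel is a bounded linear combination of matrices $W_\varpi W_{\varpi'}^\top$, where $\varpi,\varpi'$ start at equal depths and have the same ends as the kernel.
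\end{itemize}
Here bounded means at most $K^C$. The claim implies $\mu\prec\mu_W$.

Assume the claim for words whose ends have depth at most $s$. The network truncated at depth $s$ then has coherence $\prec\mu_W$, so the preceding lemmas apply to it with error $\mu_W$. In that network, each $\Delta(M)$ is a multiple of $I$ up to $O(\mu_W)$. By Lemma~\ref{lem:gauss}(a), the covariance of $(h_{l,i}(\xi^a),h_{k,i}(\xi^b))$ for parallel $l,k$ is thus independent of $i$ up to $O(\mu_W)$. By Lemma~\ref{lem:neuron}, $\E D$ and $\E[DD']$ are multiples of $I$ up to $O(\mu_W)$, for gates $D,D'$ of parallel layers.

Take a word whose ends have depth at most $s+1$. Its gates have depth at most $s$, and we remove them starting with the deepest. At each stage the current matrix is, up to transposition,
\[
R=U\,DMD'\,U'^\top .
\]
Here $D$ is a deepest remaining gate, and $D'$ is the deepest remaining gate on the other branch, or the identity if there is none. The matrix $M$ is as in Lemma~\ref{lem:decouple}. Each of $U,U'$ is a product of weights along a path, or the identity.

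If $D'$ is not a gate of the same depth as $D$, then $M=M^\circ$, and Lemma~\ref{lem:decouple} gives
\[
\E R=c\,\E[UMD'U'^\top]+O(\mu_W).
\]
If the two gates have the same depth, we write $\E[DMD']=\Delta(M)\E[DD']+\E[DM^\circ D']$. Applying Lemma~\ref{lem:decouple} on each side gives
\[
\E R=c\,\E[UMU'^\top]+c'\,UU'^\top+O(\mu_W),
\]
where the paths of $U$ and $U'$ start at the same depth. The constants $c,c'$ are bounded, and the number of gates decreases. This proves the claim.

The same step gives $\E[D_lP_\pi]=cW_\pi+O(\mu_W)$ for every arc ending at $l$. This yields the bound on $\nu(v)$.

It remains to treat $\tilde x$. For parallel layers, $\Cov(\tilde h_l,\tilde h_k)$ is a bounded combination of matrices $W_\pi W_{\pi'}^\top$ whose paths start at equal depths. Its diagonal is therefore constant up to $O(\mu_W)$. Averaging over $i$ adds only this error at each step of the induction that follows Lemma~\ref{lem:propagate}. Hence $\Cov x=\Cov\tilde x+O(\mu_W)$. \qed

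\subsection{Proof of the Corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:rainbow}]
Regard student and teacher layers of the same depth as parallel. With high probability the weights have bounded norm.

Consider an entry in the definition of $\mu$. It is a linear form in one row of the deepest weight matrix involved, or a bilinear form in two such rows with different indices. The coefficients are determined by shallower weights and are bounded in operator norm. By conditional Gaussianity, the entry is $O(\sqrt{\log n/n})$ outside an event of probability $n^{-10}$. As a function of $\theta$ it is $\frac12$-H\"older with constant $O(\sqrt n)$, so a grid of $n^4$ values of $\theta$ suffices. A union bound gives $\mu=O(\sqrt{\log n/n})$.

Now let $\mathfrak m'$ consist of zero means and of the covariances used by the recursion. The true means are zero by assumption. By the Hanson--Wright inequality \cite{Vershynin}, the neuronwise covariances of the linear network are within $O(\sqrt{\log n/n})$ of their conditional expectations, which form $\mathfrak m'$. Lemma~\ref{lem:propagate} and induction on depth give both statements.
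\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:erm}]
Constants may depend here on all the fixed parameters. Let $\omega=(\sqrt{n_0}\,\Theta,\xi_1,\dots,\xi_T)$, and let $X_0,X_L$ be the input and feature matrices. By Lemma~\ref{lem:conc}, the event
\[
\|\Theta\|\le C,\qquad \|X_0\|,\|X_L\|\le C\sqrt n
\]
has probability $1-o(1)$.

On this event, the gradient of the objective at $w=0$ is bounded, so $\|\hat w\|\le C$. The gradient at any fixed bounded $w$ is $Cn^{-1/2}$-Lipschitz in $\omega$. By strong convexity, $\hat w$ is $Cn^{-1/2}$-Lipschitz as well.

Replacing $\omega$ by $-\omega$ preserves each $\Theta\xi_t$ and negates the features, so it negates $\hat w$. The quantity $\nu(\hat w)$ is the maximum of at most $Ln$ fixed bounded linear forms in $\hat w$, taken in absolute value. Lemma~\ref{lem:conc} gives $\nu(\hat w)=O(\sqrt{\log n/n})$ with high probability. The readouts $\Theta\xi$ have $\nu=0$. Theorem~\ref{thm:main}(ii), (iii) and Lemma~\ref{lem:gauss}(c) complete the proof.
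\end{proof}

\section{Proofs for Trained Networks}\label{sec:training}

\subsection{Stable Algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Each entry of $W_\pi$ or $W_\pi W_{\pi'}^\top$ is $K^C\lambda$-Lipschitz on $\Omega_0$. Consider the entries in the definition of $\mu_W$. Flipping the sign of the neuron that indexes the row negates the entry, unless the same neuron also indexes the column. By (C3), each entry of the first kind has median zero. The remaining entries lie on a diagonal, and the entries of one diagonal have a common law, hence a common median. Lemma~\ref{lem:conc} and a union bound give
\begin{equation}\label{eq:muW}
\Prob(\Omega_0,\ \mu_W>\Lambda\lambda)\le n^{-10}.
\end{equation}
Theorem~\ref{thm:weights} now proves (i).

For (ii), put $z_l=x_l-a_lh_l$, with the gains of the homogeneous surrogate, and let $z=(z_1,\dots,z_L)$. We claim that for every scalar target,
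\begin{equation}\label{eq:uncorrelated}
\E_\omega\big[\mathbf 1_{\Omega_0}\|\E[yz]\|^2\big]\le\Lambda\lambda\,\E y^2 .
\end{equation}

Run the algorithm with independent seeds $\omega_1,\dots,\omega_n$. Let $z^j$ be the resulting vector $z$ if $\omega_j\in\Omega_0$, and zero otherwise. Two runs together form one network with $2L$ hidden layers, to which we assign distinct depths. This network is equivariant, and it is stable on $\Omega_0\times\Omega_0$, so \eqref{eq:muW} holds for it.

One linear map of norm at most $K^C$ sends $x$ to $(\xi,z)$ and $\tilde x$ to $(\xi,\eta)$. The noises of the two runs are independent. By Theorem~\ref{thm:weights},
\[
\|\Cov(z^i,z^j)\|\le\Lambda\lambda\quad\text{for all }i\ne j,
\]
outside an event of probability $n^{-8}$. All these blocks, including those with $i=j$, have norm at most $K^C$ in any case. The covariance matrix $Q$ of $(z^1,\dots,z^n)$ thus satisfies $\E_\omega\|Q\|\le K^C+n\Lambda\lambda$. By Cauchy--Schwarz,
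\[
\sum_j\|\E[yz^j]\|^2\le\|Q\|\,\E y^2 .
\]
Averaging over the seeds and dividing by $n$ proves \eqref{eq:uncorrelated}.

Write $y=w_*\cdot\xi+y_\perp$, with $y_\perp$ orthogonal to the coordinates of $\xi$. Any readout with $\|v\|\le K$ has the form $v\cdot x=w\cdot\xi+u\cdot z$ with $\|u\|\le K^C$. Expanding the square,
\[
\E(y-v\cdot x)^2\ge\E y_\perp^2-2\|u\|\,\|\E[y_\perp z]\| .
\]
Applying \eqref{eq:uncorrelated} to $y_\perp$ proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Take $n_0=n_1=n$. Choose $t_n\le\sqrt{2\log n}$ with $\Prob(|G|>t_n)=1/n$ for a standard normal $G$, and set
\[
B_{ij}=\operatorname{sign}(\omega_{ij})\min\{1,\ t_n(|\omega_{ij}|-t_n)_+\}.
\]
Let $W_{10}$ be obtained from $B$ by capping its singular values at $1$. This operation is a projection onto a convex set, so $W_{10}$ is $t_n$-Lipschitz in $\omega$. Its law is equivariant.

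We have $\Prob(|B_{ij}|=1)\sim e^{-1}/n$. Thus, with probability tending to $e^{-3}$, the first column of $B$ has exactly one nonzero entry, and this entry equals $\pm1$ and is alone in its row. Capping leaves such an entry and its row unchanged. One neuron then computes $\pm y$ exactly, while the best linear predictor has a fixed positive error.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gd}]
The initial law is equivariant. The gradient step and $\Pi$ commute with signed permutations of the neurons, which gives (C3).

Call a random matrix \emph{regular} if, on an event of probability $1-O(n^{-12})$, it has operator norm at most $\Lambda$ and is $\Lambda n^{-1/2}$-Lipschitz in Frobenius norm. Sums, products and projections of regular matrices are regular. By Lemma~\ref{lem:conc}, for a matrix whose law is symmetric the Lipschitz bound alone implies regularity. It also implies that the entries are at most $\Lambda n^{-1/2}$.

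The initial weights are regular. Suppose that the current weights are regular. The forward and backward passes are
\begin{gather*}
H_l=\sum_kW_{lk}X_k,\qquad X_l=\sigma_l(H_l),\qquad G_l=\sigma_l'(H_l)\circ B_l,\\
B_L=V^\top(VX_L-Y),\qquad B_k=\sum_{l>k}W_{lk}^\top G_l\quad(k<L).
\end{gather*}
Flipping all hidden neurons negates $H_l,X_l,B_l,G_l$ for $l\ge1$, so these matrices have symmetric laws.

Going forward, $H_l/\sqrt n$ is regular. Then $X_l/\sqrt n$ satisfies the Lipschitz bound and is regular too. Going backward, $B_l/\sqrt n$ is regular, so $\|B_l\|_{\max}\le\Lambda$. For two seeds,
\[
\|G_l-G_l'\|_F\le K\|B_l\|_{\max}\|H_l-H_l'\|_F+K\|B_l-B_l'\|_F ,
\]
so $G_l/\sqrt n$ is regular. The gradients $G_lX_k^\top/T$ and $(VX_L-Y)X_L^\top/T$ are therefore regular, and so are the updated weights.
\end{proof}

\subsection{Ridge Regression}

\begin{proof}[Proof of Theorem~\ref{thm:ridge}]
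We use \cite[Theorem 3.1]{SDCL} in the following form. Suppose that the features and the label are centered functions of a standard Gaussian vector, with bounded Lipschitz constants, and that the feature dimension is proportional to $T$. Then \eqref{eq:ridge} holds with $\Sigma$ equal to the true feature covariance and $\rho$ equal to the true feature--label covariance. We apply this conditionally on $\omega\in\Omega_0$.

By Theorem~\ref{thm:stable}(i), $\|\Cov x_L-\Sigma\|\to0$ in probability. The vector $\E[yx_L]-\rho$ is a bounded linear image of $\E[yz]$, so it tends to zero by \eqref{eq:uncorrelated}.

It remains to check that the formula is Lipschitz in $(\Sigma,\rho)$. The Dyson equation gives $\delta\le\kappa\le\delta+T^{-1}\tr\Sigma$. Its right side has derivative at most $-\delta/\kappa^2$ in $\kappa$, so $\kappa$ is Lipschitz in $\Sigma$. The denominator in \eqref{eq:ridge} is at least $\delta/\kappa$.
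\end{proof}

\subsection{Training Dynamics}

Constants in this subsection depend on $K$ and $L$, and on $p$ where it appears. The even part of $y$ adds the same constant to both losses, so we assume that $y$ is odd. The next bounds contain no logarithms, which is what allows the training time to diverge.

\begin{lemma}\label{lem:smooth}
Fix $K'$. On $\mathcal B_{K'}$, the blocks of $\nabla\cL$ and $\nabla\tilde\cL$ are bounded in operator norm. The Hessians of both losses are bounded with respect to the Frobenius norm. The bounds depend only on $K$, $K'$ and $L$.
\end{lemma}

\begin{proof}
Let $\varrho=Vx_L-y$, which is odd and Lipschitz. Allow chains to contain $V$. For every chain $N$, every deterministic $v$ and $\dot W$, and every $p\ge2$, we claim that
\begin{equation}\label{eq:three}
\sum_i\|(Nv)_i\|_p^2\le C\|v\|^2,\qquad
\|Nv\cdot\varrho\|_p\le C\|v\|,\qquad
\sum_i\|(N\dot Wx_k)_i\|_p^2\le C\|\dot W\|_F^2 .
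\end{equation}
We use induction on the number of gates, for all $p$ at once. The variables in the last two bounds are odd, hence centered. Lemma~\ref{lem:gauss}(b) and the inequalities of Minkowski and H\"older give
\begin{align*}
\|(Nv)_i\|_p^2&\le C|\E(Nv)_i|^2+C\sum\sum_r\|(N_1)_{ir}\|_{2p}^2\|(N_2v)_r\|_{2p}^2,\\
\|Nv\cdot\varrho\|_p^2&\le C\|v\|^2+C\sum\sum_r\|N_1e_r\cdot\varrho\|_{2p}^2\|(N_2v)_r\|_{2p}^2,\\
\|(N\dot Wx_k)_i\|_p^2&\le C\sum_j\|(N\dot We_j)_i\|_p^2+C\sum\sum_r\|(N_1)_{ir}\|_{2p}^2\|(N_2\dot Wx_k)_r\|_{2p}^2 .
\end{align*}
The unlabelled sums run over the cuts $N=N_1DN_2$. Summing the first and third lines over $i$ and using the induction hypothesis proves \eqref{eq:three}.

Let $p_l$ now be the gradient of $\frac12\|\varrho\|^2$ with respect to $x_l$, and let $g_l=D_lp_l$. By the second bound in \eqref{eq:three}, every unit linear form in $\varrho$, $p_l$ or $g_l$ has bounded moments. So the gradient blocks $\E[g_lx_k^\top]$ and $\E[\varrho x_L^\top]$ are bounded.

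Let a dot denote differentiation in a direction $\dot\bW$. Then
\[
\ddot\cL=\E\Big[\|\dot\varrho\|^2+2\varrho\cdot\dot V\dot x_L+2\sum_{l,k}g_l\cdot\dot W_{lk}\dot x_k+\sum_lp_l\cdot\big(\sigma_l''(h_l)\circ\dot h_l\circ\dot h_l\big)\Big].
\]
The third bound in \eqref{eq:three} gives $\sum_i\|\dot h_{l,i}\|_4^2\le C\|\dot\bW\|_F^2$. The second gives $\E\|\dot W_{lk}^\top g_l\|^2\le C\|\dot W_{lk}\|_F^2$, and likewise for $\dot V^\top\varrho$. By Cauchy--Schwarz, $|\ddot\cL|\le C\|\dot\bW\|_F^2$.

Up to an additive constant, $\tilde\cL$ is $n$ times a function of finitely many normalized traces. Each is the trace of a fixed product of the blocks of $\bW$, the bounded matrix $\E[y\xi^\top]$ and their transposes. The function is built from polynomials and from the maps $q\mapsto a_l$ and $q\mapsto\beta_l$ in \eqref{eq:recursion}. These maps have two bounded derivatives on bounded intervals, because $\sigma_l$ has five. Each normalized trace has gradient blocks of operator norm $O(1/n)$, hence of Frobenius norm $O(n^{-1/2})$, and a Hessian of norm $O(1/n)$. The chain rule gives the bounds for $\tilde\cL$.
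\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dynamics}]
By Lemma~\ref{lem:smooth}, a projected step of size $\gamma$ for either loss is $(1+C\gamma)$-Lipschitz on $\mathcal B_K$. Choose $c$ so that $\prod_{s<t}(1+C\gamma_s)\le n^{0.01}$. Then $\bW_t$ is an equivariant, globally $n^{-0.49}$-Lipschitz function of the seed.

Let $f=\cL-\tilde\cL$ and $\mathbf U_t=\nabla f(\bW_t)$. For a fixed $\epsilon\in(0,1)$, the parameter $\bW_t+\epsilon\mathbf U_t$ is also equivariant. By Lemma~\ref{lem:smooth}, it is $Cn^{-0.49}$-Lipschitz and lies in $\mathcal B_{K+C}$. Thus Theorem~\ref{thm:stable} applies to both parameters.

At either one, $x_L=A\xi+Bz$ and $\tilde x_L=A\xi+B\eta$ with the same bounded matrices $A,B$. Hence
\[
f=\tfrac12\tr V(\Cov x_L-\Cov\tilde x_L)V^\top-\E[y\cdot VBz].
\]
The last term is at most $C\sqrt n\,\|\E[zy^\top]\|_F$ in absolute value, and $\E\|y\|^2\le Cn$. Theorem~\ref{thm:stable}(i), together with \eqref{eq:uncorrelated} summed over the coordinates of $y$, gives
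\begin{equation}\label{eq:values}
\E|f(\bW_t)|+\E|f(\bW_t+\epsilon\mathbf U_t)|\le n^{1-0.245+o(1)} .
\end{equation}

If $\epsilon$ is a small enough constant, the Hessian bound gives
\[
f(\bW_t+\epsilon\mathbf U_t)-f(\bW_t)\ge\tfrac\epsilon2\|\mathbf U_t\|_F^2 .
\]
Therefore $n^{-1/2}\E\|\mathbf U_t\|_F\le n^{-0.1225+o(1)}$, uniformly over the times considered. Comparing the two recursions,
\[
\|\bW_{t+1}-\tilde\bW_{t+1}\|_F\le(1+C\gamma_t)\|\bW_t-\tilde\bW_t\|_F+\gamma_t\|\mathbf U_t\|_F .
\]
It follows that $n^{-1/2}\E\|\bW_t-\tilde\bW_t\|_F\le n^{-0.1125+o(1)}$. Finally, $\tilde\cL$ is $C\sqrt n$-Lipschitz on $\mathcal B_K$. Together with \eqref{eq:values}, this bounds the difference of the losses.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

Gaussian equivalence does not require random weights. It follows from the incoherence of the layer products, and for odd networks stable equivariant training preserves this incoherence. To improve on linear regression, an equivariant algorithm must therefore produce weights or a readout of large norm, or amplify its initial randomness by a factor of nearly $\sqrt n$.

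Several questions remain. Our bounds lose logarithmic factors, require smooth activations and hold at fixed depth. In particular, ReLU is not covered. The operator norm bound and the results on training use oddness. Weights with diverging spikes would call for an equivalence conditional on the spike directions. Lastly, we expect the linear phase in Theorem~\ref{thm:dynamics} to last for a polynomial time, but we prove only a logarithmic one.

\appendix
\section{Preliminary Results}\label{sec:prelim}

Let $\zeta$ be a standard Gaussian vector. For $C^1$ functions $F,F'$ whose gradients grow polynomially, define
\[
\Gamma(F,F')(\zeta)=\int_0^1\E\big[\nabla F(\zeta)\cdot\nabla F'(\zeta^\theta)\,\big|\,\zeta\big]d\theta .
\]
For vector-valued functions, $\Gamma$ is the matrix of these quantities.

\begin{lemma}\label{lem:gauss}
\begin{enumerate}
\item[(a)] $\Cov(F,F')=\E\Gamma(F,F')$.
\item[(b)] For vector-valued $F$ and $p\ge2$, $\big\|\,\|F-\E F\|\,\big\|_p\le C\sqrt p\,\big\|\,\|\nabla F\|_F\big\|_p$, with $C$ absolute.
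\item[(c)] Let $F$ be centered and let $G\sim\mathcal N(0,Q)$ be independent of $\zeta$. For $\psi\in C^2$ with a Hessian of polynomial growth,
\[
\E\psi(F)-\E\psi(G)=\frac12\int_0^1\E\big\langle\nabla^2\psi(\sqrt t\,F+\sqrt{1-t}\,G),\ \Gamma(F,F)-Q\big\rangle\,dt .
\]
\end{enumerate}
\end{lemma}

Part (a) is the Gaussian covariance identity \cite{Chatterjee,NP}, and (b) is the Maurey--Pisier inequality \cite{Pisier}. Part (c) follows by differentiating in $t$ and applying (a).

\begin{lemma}\label{lem:conc}
Let $\omega$ be standard Gaussian, let $\Prob(\Omega_0)\ge3/4$, and let $f$ be measurable and $\lambda$-Lipschitz on $\Omega_0$. For any median $m$ of $f$ and any $t\ge0$,
\[
\Prob\big(\Omega_0,\ |f-m|>\lambda(t+2)\big)\le2e^{-t^2/2}.
\]
Suppose further that a matrix $M(\omega)$ has at most $n$ rows and columns, has the same law as $-M$, and is $\lambda$-Lipschitz on $\Omega_0$ in operator norm. Then $\|M\|_{\max}\le C\lambda\sqrt{\log n}$ and $\|M\|\le C\lambda\sqrt n$ on $\Omega_0$, outside an event of probability $n^{-12}$.
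\end{lemma}

\begin{proof}
Extend $f$ from $\Omega_0$ to a $\lambda$-Lipschitz function $\hat f$ on the whole space. Each of the events $\{\hat f\ge m\}$ and $\{\hat f\le m\}$ has probability at least $1/4$. Gaussian concentration forces $|m-\E\hat f|\le2\lambda$, and the tail bound follows.

For unit vectors $u,v$, the variable $u^\top Mv$ has median zero. A union bound over coordinate vectors bounds the entries. A union bound over $\frac14$-nets of the two spheres bounds the norm \cite{Vershynin}.
\end{proof}

\end{document}
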